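\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Graph Distances in Two-Dimensional Quadtrees:\\ Growth Exponents and a Scaling Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random two-dimensional quadtrees as metric spaces and answer a question of Curien and Joseph. In the planar map drawn by $n$ points, and in its dual, the distance between two corners, the mean distance and the diameter are almost surely $n^{\gamma+o(1)}$, where $0<\gamma\le(\sqrt{33}-5)/2<\sqrt2-1$. When every side of a rectangle counts as a single edge, the graph rescaled by a pure power of $n$ converges almost surely to a random compact geodesic space. The first result rests on a zero-one law at the corners of the square, the second on a maximum principle along geodesics.
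\end{abstract}

\section{Introduction}

The quadtree of Finkel and Bentley \cite{FB74} stores multidimensional data by cutting space recursively at the data points. For random data, the number of cells met by a straight line, which is the cost of a partial match query, is by now well understood in the plane \cite{FGPR93,CJ11,BNS13,Cur12}. This paper deals with the number of cells met by a \emph{shortest path}. The question is due to Curien and Joseph \cite[Section 6.3]{CJ11}, who proposed to regard the quadtree as a random geometry.

We first recall the model. Independent uniform points are thrown one after the other in $[0,1]^2$. Each of them draws a cross, made of a horizontal and a vertical segment, which cuts the rectangle where it lands into four. After $n$ steps there are $3n+1$ rectangles, to which we attach three graphs.
\begin{itemize}
\item The \emph{planar map} $\mathsf M_n$ is the drawing itself. Its vertices are the corners of the rectangles, and its edges are the segments between consecutive vertices.
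\item The \emph{dual graph} $\mathsf M_n^*$ has the rectangles as vertices. Two of them are adjacent if they share a segment of positive length. Here a corner of the square stands for the rectangle containing it.
\item The \emph{side graph} $\mathsf S_n$ has the same vertices as $\mathsf M_n$, but each side of each rectangle is one edge. A side is thus not subdivided by the corners of the neighboring rectangles.
\end{itemize}
In \cite{CJ11} the edges of the rectangles receive length one, which may be read as either $\mathsf M_n$ or $\mathsf S_n$. Let $L_n$ be the distance between two adjacent corners of the square. Walking along the boundary shows that $L_n$ is at most of order $n^{\sqrt2-1}$. Curien and Joseph ask whether $n^{1-\sqrt2}L_n$ converges in distribution, which power is the right one otherwise, and more generally how the metric behaves for large $n$. We prove two theorems.

\begin{theorem}\label{thm:map}
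There is a constant $\gamma$ with
\[
0.079\ldots=\frac{7-4\sqrt2}{17}\ \le\ \gamma\ \le\ \frac{\sqrt{33}-5}{2}=0.372\ldots
\]
such that almost surely, both in $\mathsf M_n$ and in $\mathsf M_n^*$, the distance between any two distinct corners of the square, the mean distance between two vertices and the diameter are all $n^{\gamma+o(1)}$.
\end{theorem}

\begin{theorem}\label{thm:side}
Endow $\mathsf S_n$ with its graph distance $d_n$ and the uniform probability $\mu_n$ on its vertices. There are a constant $\alpha\in[\gamma,\sqrt2-1)$ and a random compact geodesic measured space $(\mathcal Q,\dd,\mu)$, of Hausdorff dimension $1/\alpha$, such that
\[
\big(\mathsf S_n,\,n^{-\alpha}d_n,\,\mu_n\big)\ \underset{n\to\infty}{\longrightarrow}\ (\mathcal Q,\dd,\mu)\qquad\text{almost surely}
\]
in the Gromov--Hausdorff--Prokhorov sense. Moreover, in $\mathsf S_n$, the sequence $n^{-\alpha}L_n$ converges almost surely to a positive, finite and non-constant random variable.
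\end{theorem}

Hence $n^{1-\sqrt2}L_n$ tends to zero polynomially fast in all three graphs. The right powers are given by \eqref{eq:gamma} and \eqref{eq:alpha} below. We have no closed formula for them, and we do not obtain a full scaling limit for $\mathsf M_n$ or $\mathsf M_n^*$; see Section~\ref{sec:comments}.

To our knowledge, the existence of an exponent was open in each case and the bound $\sqrt2-1$ had not been improved. The same tessellation is studied in physics as the weighted planar stochastic lattice \cite{HHP10}. A close relative of Theorem~\ref{thm:map} is the existence of an exponent for expected distances in self-similar quotients of the line, due to B\"aumler and Hutchcroft \cite{BH26}. In their general setting the matching lower bound need not hold with high probability; ours comes from an argument specific to quadtrees. Theorem~\ref{thm:side} is related to the stationary metrics on hierarchical graphs of Khristoforov, Kleptsyn and Triestino \cite{KKT16,KT16}, and to the almost sure limit found in \cite{ABBDS25} for a maximization problem on random binary trees. The ideas we borrow are credited where they appear.

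Section~\ref{sec:notation} sets up the continuous-time model and gathers three lemmas. Theorem~\ref{thm:map} is proved in Section~\ref{sec:map}. Section~\ref{sec:fixed} builds the limiting distances of the side graph from a fixed point equation, and Section~\ref{sec:conv} proves the convergence towards them.

\section{Notation and first estimates}\label{sec:notation}

\subsection{The continuous-time model}

Let $z_1,z_2,z_3,z_4$ be the corners of the square, listed counterclockwise from the origin. We index rectangles by finite words on $\{1,2,3,4\}$. We write $|v|$ for the length (or generation) of $v$, $\overleftarrow v$ for its parent, and $u\preceq v$ if $u$ is a prefix of $v$. Each word carries independent marks $U_v,V_v$, uniform on $[0,1]$, and $\xi_v$, exponential with mean one. Set $R_\varnothing=[0,1]^2$. The cross through the point of $R_v$ with relative coordinates $(U_v,V_v)$ cuts it into closed rectangles $R_{v1},\dots,R_{v4}$, where $R_{vi}$ contains the $i$-th corner of $R_v$. We call $o$ the center of the first cross. Let $w_v$, $h_v$ and $A_v$ be the width, height and area of $R_v$, and put
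\[
T_v=\sum_{u\preceq v}\xi_u/A_u,\qquad \Q(t)=\{v:\ T_{\overleftarrow v}\le t<T_v\},\qquad t_v=A_v\,(t-T_{\overleftarrow v})_+,
\]
with $T_{\overleftarrow\varnothing}=0$. Every rectangle splits at a rate equal to its area. So the splitting times $\tau_1<\tau_2<\cdots$ form a Poisson process of rate one, independent of the successive centers, and these are independent and uniform. Thus $(\Q(\tau_n))_{n\ge1}$ is the discrete model, and $\tau_n\sim n$ a.s. We write $\mathsf M(t)$, $\mathsf M^*(t)$, $\mathsf S(t)$ for the graphs of $\Q(t)$.

If $F$ is a random variable or an event defined from the marked tree, then $F_v$ denotes the same object for the subtree rooted at $v$. At time $t$, this subtree has age $t_v$. The letter $C$ denotes a finite constant, and $K$ a nonnegative function of the marked tree with a finite exponential moment. Both may change from line to line and depend on parameters that have been fixed, but they never depend on time. We have
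\begin{equation}\label{eq:areas}
\E\sum_{|v|=k}A_v^s=\Big(\frac{4}{(1+s)^2}\Big)^k,\qquad\text{hence}\qquad \E\sum_vA_v^s<\infty\quad\text{for }s>1 .
\end{equation}
Likewise $\E\sum_{|v|=k}(w_v^4+h_v^4)=2(4/5)^k$, so the largest Euclidean diameter in generation $k$ tends to zero a.s.

\begin{lemma}\label{lem:height}
Almost surely, $\max_{v\in\Q(t)}\sum_{u\preceq v}K_u=O(\log^2t)$ and $\max_{v\in\Q(t)}A_v=O(t^{-1}\log^2t)$.
\end{lemma}
\begin{proof}
If $T_{ui}\le t$, then both $\xi_u$ and $\xi_{ui}$ are at most $tA_u$. By \eqref{eq:areas}, the probability that a word of length $k+1$ has split by time $(5/4)^k$ is at most $4(25/36)^k$. By Borel--Cantelli, the words of $\Q(t)$ have length $O(\log t)$, and also $\max_{|u|=k}K_u=O(k)$. This gives the first claim. The second follows, since $tA_v\le A_vT_v\le\sum_{u\preceq v}\xi_u$ for $v\in\Q(t)$.
\end{proof}

\subsection{Comparison of moments}

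\begin{lemma}\label{lem:moments}
Let $s>0$ and let $p>\max(1,1/s)$ be an integer. Consider a family of nonnegative random variables $Y$, put $M_q=\sup\|Y\|_q$ and assume $M_p<\infty$. Suppose that each member satisfies $Y\le B+\sum_{i=1}^4A_i^sY^{(i)}$, where $\|B\|_p\le b$ and where, given the marks of the root, the $Y^{(i)}$ are independent and each is either zero or distributed as a member of the family. Then $M_p\le C(b+M_1)$, with $C$ depending only on $s$ and $p$.
\end{lemma}
\begin{proof}
Expand the $p$-th power of the sum. The four pure terms have total mean at most $\kappa^pM_p^p$, where $\kappa^p=4/(1+sp)^2<1$. Each other term has mean at most $M_{p-1}^p$. Hence $M_p\le b+\kappa M_p+4M_{p-1}$. H\"older's inequality gives $M_{p-1}\le M_1^\theta M_p^{1-\theta}$ with $\theta=(p-1)^{-2}$, and Young's inequality concludes.
\end{proof}

\subsection{Partitions of the corners}

The next lemma rules out a partial collapse of the distances. It is used in both theorems.

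\begin{lemma}\label{lem:partition}
Let $\Pi,\Pi_1,\dots,\Pi_4$ be random partitions of the four corners, with a common law invariant under the symmetries of the square, the $\Pi_i$ being independent. View $\Pi_i$ as a partition of the corners of $R_i$. Assume that two corners of the square linked by a sequence of identifications made by the $\Pi_i$ always lie in the same block of $\Pi$. If $\Pi$ has a.s.\ no singleton, then it has a.s.\ a single block.
\end{lemma}
\begin{proof}
There are three partitions into pairs. The horizontal and vertical ones have the same probability $q$, the crossing one has some probability $x$, and $2q\le1-x$.

Suppose that $\Pi$ has two blocks. One of them has no element linked to $o$. Start from a corner $z_i$ in this block. It is paired by $\Pi_i$ with an endpoint of the first cross. The next rectangle pairs this endpoint either with a corner of the square or, if its partition is the crossing one, with the next endpoint, and so on. We cannot come back to $R_i$, whose remaining pair contains $o$. So we stop at another corner of the square, which must be the second element of the block.

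If $\Pi$ is crossing, this prescribes the partitions of three rectangles, exactly one of which is crossing, in one of four possible ways. Hence $x\le4q^2x\le(1-x)^2x$, and $x=0$. If now $\Pi$ is horizontal, then both lower or both upper rectangles are horizontal. Thus $q\le2q^2-q^4$, which forces $q=0$ because $q\le1/2$.
\end{proof}

\section{The exponent of the planar map}\label{sec:map}

\subsection{A zero-one law at the corners}

A \emph{chain} from $x$ to $y$ is a sequence of words $v_1,\dots,v_m$, of arbitrary lengths, such that $x\in R_{v_1}$, $y\in R_{v_m}$ and consecutive rectangles intersect. For $s>0$, its weight is $\sum_jA_{v_j}^s$. The infimum of the weights defines a pseudo-metric $\rho_s(x,y)$ on $[0,1]^2$, which is nonincreasing in $s$. Such chain distances are classical for deterministic partitions, see \cite{Kig20}. We set
\begin{equation}\label{eq:gamma}
\gamma=\inf\{s>0:\ \rho_s\equiv0\ \text{a.s.}\}.
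\end{equation}

\begin{proposition}\label{prop:corner}
If $0<s<\gamma$, then a.s.\ $\rho_s(z_i,y)>0$ for every $i$ and every $y\ne z_i$.
\end{proposition}
\begin{proof}
Let $E$ be the event that $z_1$ is at $\rho_s$-distance zero from the union of the top and right sides. Let $k\ge1$ and let $1^k$ be the word $1\dots1$ of length $k$. We claim that
\begin{equation}\label{eq:escape}
\inf\{\rho_s(z_1,y):\ y\notin R_{1^k}\}=0\quad\Longrightarrow\quad E_{1^k}\text{ occurs.}
\end{equation}
Indeed, a chain of small enough weight only has words longer than $k$. If it goes from $z_1$ to $y\notin R_{1^k}$, its first word extends $1^k$ and its last word does not. Stop it just before the first word that does not extend $1^k$. We get a chain of the subtree at $1^k$ that reaches the top or right side of $R_{1^k}$.

In particular $E\subset E_{1^k}$. These events have the same probability, so they coincide a.s. Hence $E$ is independent of the first $k$ generations for every $k$, and $\P(E)\in\{0,1\}$. If $\P(E)=0$, the proposition follows from \eqref{eq:escape} and symmetry.

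Suppose that $\P(E)=1$. Then each corner is at distance zero from one of its two opposite sides. The rectangles of a chain contain a path between its endpoints, and a path from $z_1$ to the top side meets every path from $z_4$ to the bottom or right side. So if $z_1$ is at distance zero from the top side, then $\rho_s(z_1,z_4)=0$. In the other case $\rho_s(z_1,z_2)=0$ for the same reason. By symmetry, the partition of the corners induced by $\rho_s=0$ has no singleton. Lemma~\ref{lem:partition} shows that the four corners are at distance zero from one another. The same holds in every $R_v$. As each rectangle shares a corner with its parent, all corners of all rectangles are identified. Every point is within $\max_{|v|=k}A_v^s$ of one of them, for every $k$. So $\rho_s\equiv0$ a.s., contradicting $s<\gamma$.
\end{proof}

\subsection{Explicit bounds}

\begin{proposition}\label{prop:bounds}
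We have $(7-4\sqrt2)/17\le\gamma\le(\sqrt{33}-5)/2$.
\end{proposition}
\begin{proof}
Let $0<s<(7-4\sqrt2)/17$ and $p=(1-3s)/(2s(1-s))$. Then $sp<1$ and
\[
\E\sum_{i=1}^4w_i^{1+p}A_i^{-sp}=\frac{4}{(2+p-sp)(1-sp)}=\frac{16s(1-s)}{(1+s)^2}<1,
\]
so $S=\sum_vw_v^{1+p}A_v^{-sp}$ is a.s.\ finite. For a chain of distinct words from $z_1$ to $z_2$, H\"older's inequality gives $1\le\sum_jw_{v_j}\le S^{1/(1+p)}(\sum_jA_{v_j}^s)^{p/(1+p)}$. Thus $\rho_s(z_1,z_2)>0$, and $\gamma\ge s$.

For the upper bound we follow an arm of a cross, using at each place the cheaper of its two banks. Let $(\sqrt{33}-5)/2<s<1$ and $b=s/2$, so that $(1+b)(3/2+b)>2$. Choose $\kappa\in(1/2,1)$ such that $\theta=b-\kappa\in(-1,0)$ satisfies $(1+b)(2+\theta)>2$.

Let $J\subset[0,1]$ be an interval of length $1/n$ with midpoint $y$. Let $v_k$ be the word of length $k$ whose rectangle contains $(1,y)$, and let $B_J$ be the area of the last of these rectangles that contains $\{1\}\times J$. For $v_k$ to be the last one, its cross must hit this segment. Given the earlier generations, this has probability at most $\min(1,1/(nh_{v_k}))\le(nh_{v_k})^{-\kappa}$. The width $w_{v_k}$ is a product of $k$ independent uniform variables and is independent of $h_{v_k}$. Let $\ell_k,r_k$ be the distances from $(1,y)$ to the bottom and top of $R_{v_k}$. At each step one of them is multiplied by an independent uniform variable, and $h_{v_k}^\theta\le(\ell_kr_k)^{\theta/2}$. (This is the eigenfunction of \cite[Section 5]{CJ11}, with a negative exponent.) Therefore
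\[
\E B_J^b\le n^{-\kappa}\sum_{k\ge0}\E\big[w_{v_k}^b\big]\,\E\big[h_{v_k}^\theta\big]\le n^{-\kappa}\big(y(1-y)\big)^{\theta/2}\sum_{k\ge0}\Big(\frac{2}{(1+b)(2+\theta)}\Big)^k,
\]
and the series converges.

Now cut the common side of $R_1$ and $R_2$ into $n$ equal intervals $J$. Each lies in a rectangle on the left and in one on the right, with areas at most $B_J$ and $B_J'$, where $B'_J$ is an independent copy of $B_J$. Keep the smaller of the two. Since $\min(B_J,B_J')^s\le(B_JB_J')^b$, the expected $\rho_s$-diameter of the common side is at most $\sum_J(\E B_J^b)^2\le Cn^{1-2\kappa}$. Letting $n\to\infty$, it vanishes. By symmetry and self-similarity, every cross has diameter zero. Each cross meets that of its parent, and every rectangle contains a cross. So $\rho_s\equiv0$ a.s.
\end{proof}

\subsection{From chains to paths}

The sides of $R_v$ are subdivided by vertices created outside $R_v$, so we avoid them. Let $\mathsf I(t)$ be the subgraph of $\mathsf M(t)$ formed by the crosses, and let $\Lambda(t)$ be its diameter, or $0$ if it is empty. This graph is connected and contains all vertices except $z_1,\dots,z_4$. The crosses of $v$ and its descendants form a subgraph $\mathsf I_v$ of $\mathsf I(t)$, of diameter $\Lambda_v(t_v)$.

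\begin{proposition}\label{prop:upper}
For every $\sigma>\gamma$ and $p\ge1$, we have $\sup_{t\ge1}t^{-\sigma}\|\Lambda(t)\|_p<\infty$.
\end{proposition}
\begin{proof}
Fix $s\in(\gamma,\sigma)$. We may take for $p$ an integer larger than $1$ and than $1/(\sigma-s)$. Put $M_q(t)=\sup_{1\le u\le t}u^{-\sigma}\|\Lambda(u)\|_q$. This is finite, because $\sup_{u\le t}\Lambda(u)$ is at most five times a Poisson variable. Contracting $\mathsf I_1,\dots,\mathsf I_4$ in $\mathsf I(t)$ leaves at most nine vertices, so $\Lambda(t)\le8+\sum_i\Lambda_i(t_i)$. We apply Lemma~\ref{lem:moments}, putting the terms with $t_i<1$ in $B$, and get
\begin{equation}\label{eq:reverse}
M_p(t)\le C\big(1+M_1(t)\big).
\end{equation}
Let $\Xi(t)=\sup_vA_v^{-s}\Lambda_v(t_v)\one_{t_v\ge1}$. Since $t_v\le tA_v$, conditioning on the ancestors of $v$ and using \eqref{eq:areas} yields
\begin{equation}\label{eq:Xi}
\E\,\Xi(t)^p\le t^{\sigma p}M_p(t)^p\ \E\sum_vA_v^{(\sigma-s)p}\le Ct^{\sigma p}M_p(t)^p .
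\end{equation}

Fix $\eps>0$. We claim that there is an a.s.\ finite random $m$ such that
\begin{equation}\label{eq:short}
\Lambda(t)\le m+4\eps\,\Xi(t)\qquad\text{for all }t\ge m .
\end{equation}
Choose $k$ with $\max_{|v|=k}A_v^s\le\eps$. Since $\rho_s\equiv0$, any two words of length $k$ are the first and last terms of a chain of weight at most $3\eps$. Fix one such chain for each pair. If two consecutive rectangles meet at a single point, they occupy opposite quadrants at that point. We then insert between them a rectangle of a very deep generation that covers a third quadrant near the point. This can be done while keeping the weight below $4\eps$. Now two consecutive rectangles $R_u,R_{u'}$ are either nested, or have disjoint interiors and share a segment of positive length.

Take $t$ so large that all words $u$ of these finitely many chains have split and satisfy $t_u\ge1$, and that the interior of each shared segment contains vertices of both $\mathsf I_u$ and $\mathsf I_{u'}$. Every vertex in the interior of this segment belongs to one of these two graphs, so some edge of $\mathsf I(t)$ joins them. In the nested case, one graph contains the other. Hence any two vertices of $\bigcup_{|v|=k}\mathsf I_v$ are at distance at most $\sum_u(1+\Lambda_u(t_u))$, where the sum runs over one of our chains. At most $4^{k+1}$ vertices of $\mathsf I(t)$ lie outside this union, and \eqref{eq:short} follows.

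Choose a constant $m_0$ with $\P(m>m_0)\le\eps^2$. We use \eqref{eq:short} and \eqref{eq:Xi} on $\{m\le m_0\}$, and the Cauchy--Schwarz inequality on its complement. For $t\ge\max(m_0,1)$ this gives $\E\Lambda(t)\le m_0+C\eps t^\sigma M_p(t)$, where $C$ does not depend on $\eps$. By \eqref{eq:reverse}, $M_1(t)\le C_\eps+C\eps(1+M_1(t))$ for all $t\ge1$. Taking $\eps$ small, we see that $M_1$ is bounded, and so is $M_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
The event $\{\tau_n\le n<\tau_{n+1}\}$ is independent of $\mathsf M_n$ and has probability of order $n^{-1/2}$. So $\E\Lambda(\tau_n)^p\le Cn^{1/2+\sigma p}$ for all $\sigma>\gamma$ and all $p$. By Borel--Cantelli, $\Lambda(\tau_n)\le n^{\gamma+o(1)}$ a.s. The diameter of $\mathsf M_n$ is at most $\Lambda(\tau_n)+2$. Two rectangles with a common point are at distance at most $2$ in $\mathsf M_n^*$, so the diameter of $\mathsf M_n^*$ is also at most $n^{\gamma+o(1)}$.

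Let $0<s<\gamma$. A path of length $\ell$ in either graph gives a chain of at most $\ell+1$ words of $\Q(\tau_n)$. By Lemma~\ref{lem:height}, $\ell+1\ge n^{s-o(1)}\rho_s(x,y)$, uniformly over paths, where $x,y$ are the endpoints (in the dual, any points of the end rectangles). Proposition~\ref{prop:corner} now gives the lower bound between corners. For $k$ large we also have $\rho_s\ge\rho_s(z_1,z_3)/2$ on $R_{1^k}\times R_{3^k}$. These two rectangles contain asymptotic proportions $A_{1^k}$ and $A_{3^k}$ of the vertices of either graph, which gives the lower bound on the mean distance.
\end{proof}

\section{The side graph and its fixed point equation}\label{sec:fixed}

\subsection{Routes}

We view a pseudo-metric $x$ on the four corners as a vector indexed by the six pairs $e$. We write $|x|$ for the supremum norm and $\underline x$ for the smallest coordinate. Inequalities and positive or negative parts are taken coordinatewise, and a scalar stands for a constant vector.

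A \emph{cut} is a finite set $\mathcal L$ of words containing exactly one prefix of each infinite word; an example is $\Q(t)$. A \emph{route} $\pi$ in $\mathcal L$ is a self-avoiding sequence of steps between two distinct corners of the square, where each step consists of a word $v\in\mathcal L$ and a move between two corners of $R_v$. We write $v\in\pi$ if $v$ is used, and $N(\pi)$ for the number of words used. A word is used in at most three steps. Given pseudo-metrics $(x_v)_{v\in\mathcal L}$, a step along the pair $e$ of $R_v$ costs $x_v(e)$. The minimal costs of routes form a pseudo-metric $\Phi_{\mathcal L}(x_v)$. We write $\Phi_k$ when $\mathcal L$ is generation $k$, and $\Phi=\Phi_1$.

The centers of the crosses have a.s.\ distinct coordinates. So a common corner of a descendant of $v$ and of a word incomparable with $v$ must be a corner of $R_v$. It follows that the maps $\Phi_{\mathcal L}$ are deterministic and that they compose when a cut is refined. They are continuous, nondecreasing, homogeneous and superadditive.

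Let $x^\circ$ be the graph metric of the $4$-cycle. The distances between the corners of the square in $\mathsf S(t)$ are $X(t)=\Phi_{\Q(t)}(x^\circ)$. Since $\Phi(x^\circ,\dots,x^\circ)=2x^\circ$, refining a cut can only increase them. Hence $X$ is nondecreasing, and for every cut $\mathcal L$,
\begin{equation}\label{eq:refine}
X(t)\le\Phi_{\mathcal L}\big(X_v(tA_v)\big).
\end{equation}

\subsection{Existence of a fixed point}

Put $\omega_k(s)=\E\,\Phi_k(A_v^sx^\circ)(z_1,z_2)$ and
\begin{equation}\label{eq:alpha}
\alpha=\inf\{s>0:\ \omega_k(s)<1\text{ for some }k\}.
\end{equation}
We approach this critical value and renormalize, in the spirit of Patterson \cite{Pat76} and of the cut-off method of \cite{KKT16}.

\begin{proposition}\label{prop:fixed}
We have $\gamma\le\alpha<\sqrt2-1$. There is a random pseudo-metric $D$, not a.s.\ zero, with all moments finite and with a law invariant under the symmetries of the square, such that
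\begin{equation}\label{eq:fixed}
D\overset{(d)}{=}\Phi(A_1^\alpha D_1,\dots,A_4^\alpha D_4),
\end{equation}
where the $D_i$ are independent copies of $D$, independent of the areas.
\end{proposition}
\begin{proof}
An optimal route for the weights $A_v^sx^\circ$ may be chosen to use sides only. So if $(Y_v)_{|v|=k}$ are independent copies of a pseudo-metric $Y$ with symmetric law, independent of the areas, then
\begin{equation}\label{eq:submult}
\E\,\Phi_k(A_v^sY_v)(z_1,z_2)\le\omega_k(s)\,\E Y(z_1,z_2).
\end{equation}
In particular $\omega_{jk}\le\omega_k^j$, an argument attributed to Curien in \cite{KKT16}. Thus $\omega_k(s)<1$ implies $\rho_s(z_1,z_2)=0$ a.s., and $\alpha\ge\gamma>0$ by Proposition~\ref{prop:corner}. The $\omega_k$ are continuous and nonincreasing, so the set in \eqref{eq:alpha} is $(\alpha,\infty)$ and $\omega_k(\alpha)\ge1$ for all $k$.

For $s=\sqrt2-1$, the route along the bottom in generation $2$ costs $A_{11}^s+A_{12}^s+A_{21}^s+A_{22}^s$, which has mean $1$. The route along the three other sides of $R_1\cup R_2$ costs $A_{11}^s+A_{22}^s+2A_{14}^s+A_{13}^s+A_{24}^s+2A_{23}^s$. It is strictly cheaper when $V_1$ and $V_2$ are close enough to $1$. Hence $\omega_2(\sqrt2-1)<1$ and $\alpha<\sqrt2-1$.

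For $s>\alpha$, define $W^0=0$ and $W^{n+1}=x^\circ+\Phi(A_i^sW_i^n)$. This sequence increases to some $W$. By induction on $k$, $W^{n+k}\le C_k+\Phi_k(A_v^sW_v^n)$ for a constant $C_k$. Choosing $k$ with $\omega_k(s)<1$ and using \eqref{eq:submult}, we get $\E|W|<\infty$. Superadditivity gives $\E|W|\ge\sum_k\omega_k(s)$, which tends to infinity as $s\downarrow\alpha$. Finally $|W^{n+1}|\le2+\sum_iA_i^\alpha|W_i^n|$. Lemma~\ref{lem:moments}, applied to $|W^0|,\dots,|W^n|$ for each $n$, shows that every moment of $W/\E|W|$ stays bounded as $s\downarrow\alpha$. Any subsequential limit in law has the required properties.
\end{proof}

For a set $J$ of corners, the \emph{star} with legs of length $g$ at $J$ is the pseudo-metric equal to $g\one_J(z)+g\one_J(z')$ for $z\ne z'$.

\begin{lemma}\label{lem:D}
We have $\underline D>0$ a.s., and $|D|^{1/(1-2\alpha)}$ has an exponential moment. For some $g>0$, the support of the law of $D$ contains the star with legs of length $g$ at $J$ for every $J$, including $J=\emptyset$.
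\end{lemma}
\begin{proof}
Let $q$ be the probability that $z_1$ is at distance zero from another corner. A route from $z_1$ to $z_j$ has its first step in $R_1$ and its last step in $R_j$. So \eqref{eq:fixed} gives $q\le q(1-(1-q)^3)$, that is, $q\in\{0,1\}$. If $q=1$, then $D=0$ a.s.\ by Lemma~\ref{lem:partition}. Hence $q=0$.

Let $m_p=\E D(z_1,z_3)^p$. We use the route through $o$, and the bound $A_1^jA_3^{p-j}\le\binom pj^{-2}$, which follows from $\binom pju^j(1-u)^{p-j}\le1$. This gives
\[
m_p\le\frac{2m_p}{(1+\alpha p)^2}+\sum_{j=1}^{p-1}\binom pj^{1-2\alpha}m_jm_{p-j}.
\]
So $b_p=m_p/p!^{1-2\alpha}$ satisfies $b_p\le C\sum_{j=1}^{p-1}b_jb_{p-j}$ for large $p$, and for all $p\ge2$ after increasing $C$. Comparison with the Catalan numbers gives $m_p\le C^pp!^{1-2\alpha}$, which is the desired tail for diagonals. Sides are covered too, since the route through $o$ consists of two diagonal steps.

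The support is symmetric, and stable under $(x_i)\mapsto\Phi(A_i^\alpha x_i)$ for every position of $o$ in the closed square. With $o=z_3$, the image is the star with a single leg at $z_1$, of length $\min_{j\ne1}x_1(z_1,z_j)$. Taking $\underline{x_1}>0$ and rotating, we obtain a star with one positive leg at any given corner. Taking for $x_1$ such a star at $z_2$, we obtain $0$. Finally, place $o$ at the middle of the square, and take for $x_i$ the one-legged star at $z_i$ if $z_i\in J$, and $0$ otherwise.
\end{proof}

By Kolmogorov's extension theorem we may add marks $D_v$ to the tree, forming a recursive tree process in the sense of \cite{AB05}. For each $k$, the $(D_v)_{|v|=k}$ are independent copies of $D$, independent of the $(U_u,V_u)_{|u|<k}$, and $D_v=\Phi((A_{vi}/A_v)^\alpha D_{vi})$ for every $v$. The clocks $\xi_v$ are independent of all the rest. The marked subtrees at incomparable words are still independent and identically distributed. Writing $D=D_\varnothing$, we have $D=\Phi_{\mathcal L}(A_v^\alpha D_v)$ for every cut.

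\subsection{Uniform bounds along routes}

The next lemma is a version for trees of the bound on greedy lattice animals \cite{CGGK93}. Let $\bar\pi$ be the set of prefixes of the words of $\pi$.

\begin{lemma}\label{lem:animal}
Let $f\ge0$ be a function of the marked tree with $\E e^{f/\eps}\le2$. There is a variable $K$ such that $\sum_{v\in\pi}f_v\le8\eps N(\pi)+K$ for all routes in all cuts. If $f$ depends only on $(U_\varnothing,V_\varnothing,\xi_\varnothing)$, the sum may be taken over $\bar\pi$.
\end{lemma}
\begin{proof}
If a route uses strict descendants of $u$, it enters and leaves $R_u$ at distinct corners, so two children of $u$ belong to $\bar\pi$. Hence $\#\bar\pi\le2N(\pi)$. There are at most $16^m$ prefix-closed sets $\mathcal T$ with $m$ elements. For each of them, let $F(\mathcal T)$ be the sum of the $f_v$ over the leaves of $\mathcal T$, or over all of $\mathcal T$ in the second case. It has at most $m$ terms, which are independent. So $K=\sup_{\mathcal T}(F(\mathcal T)-4\eps\#\mathcal T)_+$ satisfies $\E e^{K/\eps}\le1+\sum_m(32e^{-4})^m<\infty$.
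\end{proof}

The lemma applies, with some $\eps$, to any $f$ with an exponential moment. It applies with a prescribed $\eps$ to the indicator of an event of probability at most $e^{-1/\eps}$.

For $v\in\Q(r)$ we put $a_v=rA_v$, and we call $v$ \emph{$\delta$-regular} if $\delta\le a_v\le1/\delta$ and $\underline{D_v}\ge\delta$. Let $\ell(\pi)$ be the cost of a route in $\Q(r)$ for the weights $a_v^\alpha D_v$. Its minimum over the routes joining a pair $e$ is $r^\alpha D(e)$.

\begin{lemma}\label{lem:apriori}
The following hold simultaneously for all $r>0$ and all routes $\pi$ in $\Q(r)$, with $N=N(\pi)$.
\begin{enumerate}
\item[(i)] $\sum_{v\in\pi}a_v\le CN+K$.
\item[(ii)] For each $\eps>0$ there is $\delta\in(0,1)$ such that all but $\eps N+K$ words of $\pi$ are $\delta$-regular.
\item[(iii)] For any set $I$ of words of $\pi$, $\sum_{v\in I}a_v^\alpha|D_v|\le(\#I)^\alpha(CN+K)^{1-\alpha}$.
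\item[(iv)] $N\le C\ell(\pi)+K$ and $\ell(\pi)\le CN+K$.
\item[(v)] $X(r)\le Cr^\alpha D+K$ and $r^\alpha D\le CX(r)+K$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $a_v\le A_vT_v=\sum_{u\preceq v}\xi_uA_v/A_u$, and the rectangles of $\pi$ have disjoint interiors. So $\sum_{v\in\pi}a_v\le\sum_{u\in\bar\pi}\xi_u$, and Lemma~\ref{lem:animal} gives (i).

By (i), at most $\delta(CN+K)$ words have $a_v>1/\delta$. If $v$ has parent $u$, then $a_v\ge A_vT_u\ge\zeta_u$, where $\zeta=\xi_\varnothing\min_iA_i$. So at most $1+4\#\{u\in\bar\pi:\zeta_u<\delta\}$ words have $a_v<\delta$. Lemma~\ref{lem:animal}, applied to the indicators of $\{\zeta<\delta\}$ and $\{\underline D<\delta\}$, gives (ii).

For (iii), use H\"older's inequality with exponents $1/\alpha$, $1/\alpha$, $1/(1-2\alpha)$, then (i) and Lemma~\ref{lem:animal} with $f=|D|^{1/(1-2\alpha)}$. Item (iv) follows from (ii) with $\eps=1/2$ and from (iii). The cost of $\pi$ for the weights $x^\circ$ lies between $N$ and $6N$, so (iv) implies (v).
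\end{proof}

\section{The convergence of the side graph}\label{sec:conv}

Let $Z(t)=t^{-\alpha}X(t)$. By Lemma~\ref{lem:apriori}(v), there is a smallest constant $c$ such that $(Z(t)-cD)_+\to0$ in probability, and $0<c<\infty$. We multiply all the $D_v$ by $c$, so that from now on $c=1$. We shall show that if $Z(t)$ did not converge to $D$, this constant could be lowered. The strategy of improving an optimal constant is that of Gwynne and Miller \cite{GM21} for the Liouville metric.

\subsection{Errors along routes}

Let $\lambda\ge1$ and $t=(1+\lambda)r$. For $v\in\Q(r)$, put
\[
Y_v=X_v(t_v),\qquad\Delta_v=a_v^\alpha D_v-\lambda^{-\alpha}Y_v .
\]
Then $X(t)=\Phi_{\Q(r)}(Y_v)$ and $\lambda a_v\le t_v\le(1+\lambda)a_v$.

\begin{lemma}\label{lem:errors}
Choose a sign and suppose that $(D-Z(t))_\pm\to0$ in probability. For every $\eps>0$ and every large enough $\lambda$, there is a variable $K$ such that $\sum_{v\in\pi}|(\Delta_v)_\pm|\le\eps N(\pi)+K$ for all $r$ and all routes $\pi$ in $\Q(r)$.
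\end{lemma}
\begin{proof}
Fix $\eta\in(0,1)$ and take $\delta$ from Lemma~\ref{lem:apriori}(ii) applied with $\eta$. Let $B$ be the event that $|(a^\alpha D-\lambda^{-\alpha}X(u))_\pm|>\eta$ for some $a\in[\delta,1/\delta]$ and $u\in[\lambda a,(1+\lambda)a]$. Since $X$ is monotone and $D$ is finite, it suffices, up to an arbitrarily small error, to test finitely many values of $u/\lambda$. So $\P(B)\to0$ as $\lambda\to\infty$. By Lemma~\ref{lem:animal}, for large $\lambda$, all but $9\eta N+K$ words $v$ of $\pi$ are $\delta$-regular and such that $B_v$ fails. Each of these contributes at most $\eta$.

For the other words, Lemma~\ref{lem:apriori}(v) in the subtree at $v$ gives $|\Delta_v|\le Ca_v^\alpha|D_v|+\lambda^{-\alpha}K'_v$, where $K'$ has an exponential moment and depends on neither $\lambda$ nor $\eta$. By Lemmas~\ref{lem:apriori}(iii) and~\ref{lem:animal}, their total contribution is at most $C(\eta^\alpha+\lambda^{-\alpha})N+K$, with $C$ independent of $\eta$ and $\lambda$. It remains to take $\eta$ small and then $\lambda$ large.
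\end{proof}

\subsection{Forcing a gain}

We next build a configuration which is cheap enough to attract geodesics, and in which $Z$ is smaller than $D$ whichever pair of corners is used.

\begin{lemma}\label{lem:force}
Suppose that $Z(t)$ does not converge to $D$ in probability. For every $\delta\in(0,1)$ there are $\eta>0$ and arbitrarily large $\lambda$ such that
\[
\P\big(|D|<\delta\ \text{ and }\ Z(\lambda a)\le D-\eta\big)\ge\eta\qquad\text{for all }a\in[\delta,1/\delta].
\]
\end{lemma}
\begin{proof}
We know that $(Z(t)-D)_+\to0$ in probability and that $X$ is monotone. So there are a pair $e$, constants $\eta_0,b>0$ and $\theta\in(0,1)$, and times $s_j\to\infty$, such that the event
\[
H^{j,e}=\big\{|D|\le b\ \text{ and }\ Z(u)(e)\le D(e)-\eta_0\text{ for all }u\in[\theta s_j,s_j]\big\}
\]
has probability at least $\eta_0$ for all $j$. By symmetry, for each $i$ this is also true for some pair $e_i$ containing $z_i$.

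We work in generation $2$. It has four disjoint \emph{corner} rectangles $R_{ii}$ and twelve \emph{inner} ones. In $R_{ii}$, the pair $e_i$ consists of $z_i$ and another point $y_i$. Let $J$ be the set of the eight remaining corners of the corner rectangles. For inner $v$, let $x_v$ be the star with legs of length $g$ at those corners of $R_v$ that lie in $J$. For these stars, each $y_i$ is joined to $o$ by at most two inner steps of cost zero.

Let $\kappa>0$ be small and $\lambda=s_j/\kappa$. We first require that $o\in[1/3,2/3]^2$ and that all sides of the corner rectangles have length between $\sqrt{\theta\kappa/a}$ and $\sqrt{\kappa/a}$. Then $\lambda aA_{ii}\in[\theta s_j,s_j]$ and $\theta\kappa\delta\le A_{ii}\le\kappa/\delta$, whereas inner rectangles have area at least $\sqrt{\theta\kappa\delta}/6$. We fix $\kappa$ so small that these bounds imply
\begin{equation}\label{eq:kappa}
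4bA_{ii}^\alpha<\min(\delta,\,gA_v^\alpha)\qquad\text{for all $i$ and all inner $v$.}
\end{equation}
Next fix $\eps>0$ with $8\eps<\min(g,\delta,\eta_0(\theta\kappa\delta)^\alpha)$. We require that $|D_v-x_v|\le\eps$ for inner $v$, and that $H^{j,e_i}$ occurs in the subtree at $ii$ for each $i$. All these requirements are independent. By Lemma~\ref{lem:D}, their joint probability is bounded below uniformly in $j$ and $a$. For large $j$ this remains true if we also require $Z_v(\lambda aA_v)\le D_v+\eps$ for inner $v$, since $(Z-D)_+\to0$ in probability.

On the resulting event, let $i\ne i'$ and $S=A_{ii}^\alpha D_{ii}(e_i)+A_{i'i'}^\alpha D_{i'i'}(e_{i'})$. Consider a route from $z_i$ to $z_{i'}$ with the weights $A_v^\alpha D_v$. An inner step with an endpoint in $J$ costs at least $gA_v^\alpha/2$, which exceeds $S$ by \eqref{eq:kappa}. A route without such a step leaves $R_{ii}$ at $y_i$ and enters $R_{i'i'}$ at $y_{i'}$, so it also costs at least $S$. Using the path through $y_i$, $o$ and $y_{i'}$ for the upper bound, we obtain
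\[
S\le D(z_i,z_{i'})\le S+4\eps<\delta .
\]
The same path and \eqref{eq:refine} give $Z(\lambda a)(z_i,z_{i'})\le S-2\eta_0(\theta\kappa\delta)^\alpha+8\eps$, which is at most $D(z_i,z_{i'})-\eta_0(\theta\kappa\delta)^\alpha$.
\end{proof}

\subsection{The distances between corners}

\begin{proposition}\label{prop:conv}
Almost surely, $t^{-\alpha}X(t)\to D$ as $t\to\infty$.
\end{proposition}
\begin{proof}
We first prove convergence in probability, by contradiction. Take $\delta$ from Lemma~\ref{lem:apriori}(ii) applied with $1/2$, then $\eta$ from Lemma~\ref{lem:force}. Fix $\lambda$ for which Lemma~\ref{lem:force} holds, and for which Lemma~\ref{lem:errors} holds with the minus sign and $\eps=\eta^2\delta^\alpha/12$. Let $\mathcal G_r$ be generated by $\Q(r)$ and its rectangles. The clocks have no memory. So, given $\mathcal G_r$, the pairs $(D_v,Y_v)$ for $v\in\Q(r)$ are independent and distributed as $(D,X(\lambda a_v))$.

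Fix a pair $e$, and let $\pi$ be the first route, in some fixed order, that joins $e$ and minimizes $\ell$. Call $v$ \emph{useful} if $|D_v|<\delta$ and $\Delta_v\ge\eta\delta^\alpha$. When $a_v\in[\delta,1/\delta]$, this has conditional probability at least $\eta$. We claim that
\begin{equation}\label{eq:energy}
\P(v\in\pi,\ v\text{ is useful}\mid\mathcal G_r)\ \ge\ \eta\,\P(v\in\pi,\ v\text{ is $\delta$-regular}\mid\mathcal G_r).
\end{equation}
This is a resampling argument in the manner of \cite{BK93}. Replace $(D_v,Y_v)$ by a conditionally independent copy. Suppose that $v$ was a $\delta$-regular word of $\pi$ and becomes useful. Then $\ell(\pi)$ strictly decreases, while the routes avoiding $v$ keep their costs. So every new optimal route uses $v$, which proves \eqref{eq:energy}.

Evaluating the weights $Y_v$ along $\pi$ gives
\[
\lambda^{-\alpha}X(t)(e)\le r^\alpha D(e)+3\sum_{v\in\pi}|(\Delta_v)_-|-\eta\delta^\alpha\,\#\{v\in\pi:\ v\text{ is useful}\}.
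\]
By Lemma~\ref{lem:errors} and \eqref{eq:energy}, the conditional mean of the last two terms is at most that of $K-\eta^2\delta^\alpha N(\pi)/4$. Since $r^\alpha D(e)\le CN(\pi)+K$, there is $\eta'\in(0,1)$, independent of $r$, such that
\begin{equation}\label{eq:gain}
\E\big[\lambda^{-\alpha}X(t)(e)\mid\mathcal G_r\big]\le\E\big[(1-\eta')\,r^\alpha D(e)+K\mid\mathcal G_r\big].
\end{equation}

We now remove the conditioning. Let $F=\Phi_{\Q(r)}(x_v)(e)$, where either $x_v=Y_v$ or $x_v=a_v^\alpha D_v$, and let $\pi'$ be an optimal route for these weights. Let $F^{(v)}$ be the value obtained when $x_v$ is replaced by a conditionally independent copy $x_v'$. Then $(F^{(v)}-F)_+\le3|x_v'|\one_{v\in\pi'}$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM13} bounds the variance of a function of independent variables by $\sum_v\E(F^{(v)}-F)_+^2$. In both cases Lemma~\ref{lem:apriori} gives $\E[|x_v|^2\mid\mathcal G_r]\le C(1+a_v)$, because $2\alpha<1$, and $\E N(\pi')\le C(1+r^\alpha)$. Therefore
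\[
\E\,\mathrm{Var}(F\mid\mathcal G_r)\le C\,\E\sum_{v\in\pi'}(1+a_v)\le C(1+r^\alpha)=o(r^{2\alpha}).
\]
We divide \eqref{eq:gain} by $r^\alpha$ and use $Z(t)\le(\lambda r)^{-\alpha}X(t)$. It follows that $(Z(t)-(1-\eta')D)_+\to0$ in probability, which contradicts $c=1$.

Thus $Z(t)\to D$ in probability, and Lemma~\ref{lem:errors} applies with both signs. Together with Lemma~\ref{lem:apriori}(iv), it shows that for any $\eps>0$ and large $\lambda$, the cost of every route $\pi$ for the weights $\lambda^{-\alpha}Y_v$ differs from $\ell(\pi)$ by at most $\eps\ell(\pi)+K$. Minimizing over routes,
\[
(1-\eps)r^\alpha D-K\le\lambda^{-\alpha}X\big((1+\lambda)r\big)\le(1+\eps)r^\alpha D+K\qquad\text{for all }r>0 .
\]
We conclude by letting $r\to\infty$, then $\lambda\to\infty$ and $\eps\to0$.
\end{proof}

\subsection{The limiting space}

\begin{proof}[Proof of Theorem~\ref{thm:side}]
Since $\tau_n\sim n$, we may work in continuous time. The statement on $L_n$ follows from Proposition~\ref{prop:conv}. Indeed, by Lemma~\ref{lem:D}, $D(z_1,z_2)$ is positive and has $0$ in its support.

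For corners $x,y$ of rectangles of generation $k$, let $\dd(x,y)$ be the least cost of a sequence of steps from $x$ to $y$ for the weights $(A_v^\alpha D_v)_{|v|=k}$. This does not depend on $k$, and defines a metric on the set of all corners. Let $\mathcal Q$ be its completion. For large $t$, the distance $d_t(x,y)$ in $\mathsf S(t)$ is given by the same minimum with the weights $X_v(t_v)$. So $t^{-\alpha}d_t(x,y)\to\dd(x,y)$ a.s., by Proposition~\ref{prop:conv} applied in each subtree.

Put $\eps_k=\sum_{j\ge k}\max_{|u|=j}A_u^\alpha|D_u|$. By \eqref{eq:areas}, the $\mathbb L^p$-norm of the $j$-th term decays geometrically for $p>1/\alpha$. Hence $\Gamma=\eps_0$ has all moments and $\eps_k\to0$ a.s. Let $x$ be a corner of $R_{v'}$, and let $v\preceq v'$ have length $k$. Each rectangle shares a corner with its parent, so $x$ is within $\dd$-distance $\eps_k$ of the corners of $R_v$. In particular $\mathcal Q$ is compact. If $v'\in\Q(t)$, then by Lemmas~\ref{lem:apriori}(v) and~\ref{lem:height} the $d_t$-distance from $x$ to these corners is at most
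\[
\sum_{v\preceq u\preceq v'}|X_u(tA_u)|\le Ct^\alpha\eps_k+O(\log^2t).
\]
For large $t$ all words of $\Q(t)$ are longer than $k$. It follows that $t^{-\alpha}d_t-\dd\to0$ uniformly on the vertices of $\mathsf S(t)$, and that these vertices become dense in $\mathcal Q$.

Along an infinite word, the corners of the successive rectangles converge in $\mathcal Q$. This defines a continuous map $\chi$ from $\{1,2,3,4\}^{\mathbb N}$ onto $\mathcal Q$. Given the marked tree, let $\mathbf v$ be a random infinite word which extends each $v$ with probability $A_v$, and let $\mu$ be the conditional law of $\chi(\mathbf v)$. The proportion of vertices of $\mathsf S(t)$ created by $v$ and its descendants tends to $A_v$. So the uniform measure on the vertices converges weakly to $\mu$ in $\mathcal Q$. This proves the Gromov--Hausdorff--Prokhorov convergence. The limit is geodesic, being a compact limit of graphs whose edge lengths tend to zero \cite[Section 7.5]{BBI01}.

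It remains to compute the dimension. The image under $\chi$ of the words extending $v$ has diameter at most $2A_v^\alpha\Gamma_v$, and $\E\sum_{|v|=k}(A_v^\alpha\Gamma_v)^{1/\alpha}=\E\Gamma^{1/\alpha}$. By Fatou's lemma, $\dim\mathcal Q\le1/\alpha$.

Conversely, let $\mathbf v_k$ be the prefix of $\mathbf v$ of length $k$. Let $\Theta_0$ be the distance from $\chi(\mathbf v)$ to $\{z_1,\dots,z_4\}$, and let $\Theta_k$ be the same quantity for the subtree at $\mathbf v_k$ and the rest of the word. Under the joint law of the tree and $\mathbf v$, the sequence $(\Theta_k)$ is stationary, and $-\log A_{\mathbf v_k}\sim k$ by the law of large numbers. Moreover $\Theta_0>0$ a.s. Indeed, for each $i$ we have $\mathbf v_k\ne i^k$ for some $k$, and then $\dd(\chi(\mathbf v),z_i)\ge A_{i^k}^\alpha\underline{D_{i^k}}$. A rectangle can only be left through its corners, so the open ball of center $\chi(\mathbf v)$ and radius $A_{\mathbf v_k}^\alpha\Theta_k$ has mass at most $A_{\mathbf v_k}$. By Birkhoff's theorem, a.s.\ there is $\delta>0$ such that $\{k:\Theta_k>\delta\}$ has a positive density. The ratios of consecutive elements of this set then tend to one. Hence $\liminf_{r\to0}\log\mu(B(x,r))/\log r\ge1/\alpha$ for $\mu$-almost every $x$, and $\dim\mathcal Q\ge1/\alpha$ by the mass distribution principle.
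\end{proof}

\section{Extensions and comments}\label{sec:comments}

\subsection{Uniqueness of the fixed point}

Consider a nonzero symmetric solution of \eqref{eq:fixed} with all moments, for some exponent $s>0$ in place of $\alpha$. The route along the bottom side gives $1\le2/(1+s)^2$, so $s\le\sqrt2-1<1/2$. From Lemma~\ref{lem:D} on, nothing else was used about $\alpha$ and $D$. Proposition~\ref{prop:conv} therefore shows that $s=\alpha$ and that the law of the solution is unique up to a multiplicative constant.

\subsection{Scaling limits in the planar case}

The estimates of Section~\ref{sec:map} give nontrivial limits along subsequences. Let $\Lambda^*(t)$ be the diameter of $\mathsf M^*(t)$.

\begin{proposition}
Along some deterministic sequence of times tending to infinity, $\mathsf M^*(t)$ with its distances divided by $\E\Lambda^*(t)$ converges in distribution, in the Gromov--Hausdorff sense, to a compact space whose expected diameter is one.
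\end{proposition}
\begin{proof}
Fix $0<\sigma<\gamma$ and an integer $p>1/\sigma$, and define $M_q$ as in Proposition~\ref{prop:upper} with $\Lambda^*$ in place of $\Lambda$. Since $\Lambda^*(t)\le3+\sum_i\Lambda_i^*(t_i)$, the bound \eqref{eq:reverse} still holds. By Theorem~\ref{thm:map} and Fatou's lemma, $t^{-\sigma}\E\Lambda^*(t)\to\infty$. So there are arbitrarily large $t$ with $M_1(t)\le2t^{-\sigma}\E\Lambda^*(t)$. For these $t$ and every $k$, \eqref{eq:areas} gives
\[
\Big\|\max_{|v|=k}\Lambda_v^*(t_v)\Big\|_p\le C_k+C\Big(\frac{4}{(1+\sigma p)^2}\Big)^{k/p}\E\Lambda^*(t).
\]
The graph is covered by at most $4^k$ sets whose diameters are bounded by this maximum. Tightness follows from Gromov's compactness criterion \cite[Section 7.4]{BBI01}. The case $k=0$ shows that the rescaled diameters are uniformly integrable.
\end{proof}

The proof of Theorem~\ref{thm:side} does not carry over to $\mathsf M_n$, because a path may enter a rectangle anywhere on its boundary. We would need a lower bound on the cost of all crossings of a rectangle, and Proposition~\ref{prop:corner} only deals with paths starting at a corner. For the same reason, we have not proved that two fixed interior points are a.s.\ at distance $n^{\gamma+o(1)}$. A first step would be to show that $\rho_s$ separates all points when $s<\gamma$.

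\begin{conjecture}
The graph distance of $\mathsf M_n$, divided by $n^\gamma$, converges almost surely and uniformly to a random metric on $[0,1]^2$ which induces the usual topology and has Hausdorff dimension $1/\gamma$.
\end{conjecture}

\end{document}
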